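\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[A direct proof of the dynamical classification]{A direct proof of the dynamical classification for fiberwise essentially minimal zero-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Herstedt's theorem that, for fiberwise essentially minimal zero-dimensional systems, strong orbit equivalence amounts to isomorphism of the $K$-theory of the crossed products and, in the absence of periodic points, to isomorphism of the crossed products themselves. The orbit equivalence and the $C^*$-isomorphism are both built from one sequence of substitutions. No structure or classification theorem for $C^*$-algebras is used.
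\end{abstract}

\maketitle

\section*{Introduction}

In 1995, Giordano, Putnam, and Skau \cite{GPS} proved that three conditions on a pair of minimal Cantor systems are equivalent: strong orbit equivalence, isomorphism of the ordered $K_0$-groups with unit, and isomorphism of the crossed products. The passage to $C^*$-algebras rested on Putnam's theorem \cite{Putnam90} that these crossed products are A$\bT$-algebras of real rank zero, and on Elliott's classification \cite{Elliott93} of such algebras. In 2021, Herstedt \cite{Herstedt} extended the result to fiberwise essentially minimal systems. His proof uses his A$\bT$ structure theorem \cite{HerstedtAT}, an AF subalgebra that carries the $K_0$-group, and a detailed study of the extremal vertices of a Bratteli--Vershik model. For the crossed products, it appeals to the classification results of \cite{Elliott93} and \cite{DG}.

Here we prove both of Herstedt's main theorems (Theorems 4.2 and 4.3 in the arXiv version of \cite{Herstedt}) without this machinery. They appear below as Theorems \ref{thmSOE} and \ref{thmMain}. Our only outside inputs are the Pimsner--Voiculescu sequence, continuity of $K_0$, and the elementary approximate intertwining lemma.

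The idea is to record the stacking of Kakutani--Rokhlin towers by words, as we do in Section 1, and to show that the order of the interior letters of these words is irrelevant. In Section 2, we attach a universal $C^*$-algebra to each set of towers and a homomorphism to each substitution. The crossed product is exactly the limit of these algebras, and its ordered $K_0$-group can be read off at once. In Section 3, we turn an isomorphism of $K_0$-groups into a sequence of substitutions that intertwines the two systems up to rearranging interior letters. In Section 4, we use this sequence twice. On path spaces, a rearrangement is just a relabeling, and we obtain the strong orbit equivalence, with no separate case for periodic points. On the universal algebras, a rearrangement is approximately inner when there are no periodic points (Lemma \ref{lemBerg}), and we obtain the isomorphism of crossed products.

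Several ingredients are borrowed. The towers are those of \cite{Putnam89} and \cite{HPS}, and the language of proper substitutions is adapted from \cite{DHS}. Interleaving two Bratteli diagrams by the argument of \cite{Elliott76} and matching their extremal paths is the strategy of \cite{GPS} and \cite{Herstedt}; the latter also passes to every third level. For minimal systems, Robert \cite{Robert} gives another elementary approach to strong orbit equivalence, based on a theorem of Krieger. The description of the order on $K_0$ is known \cite{HPS,BH}, and our proof of it closes towers into cycles, as in \cite{Pimsner}. The estimate in Lemma \ref{lemBerg} is Berg's technique \cite{Berg}, which Putnam used for his structure theorem. What we have not seen elsewhere is its use, through the universal algebras, to compare two crossed products directly.

\section{Preliminaries}

This section recalls the definitions and constructs the towers.

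A \emph{zero-dimensional system} $(X,h)$ is a homeomorphism $h$ of a nonempty, compact, totally disconnected metric space $X$. It is \emph{essentially minimal} if it has exactly one minimal set. Partitions of $X$ are finite and consist of nonempty clopen sets. The crossed product $C^*(\bZ,X,h)$ is the universal $C^*$-algebra generated by $C(X)$ and a unitary $u$ with $u\chi_Eu^*=\chi_{h(E)}$ for all clopen $E\subset X$. The next two definitions are from \cite{HerstedtAT} and \cite{Herstedt}.

\begin{defn}
Let $(X,h)$ be a zero-dimensional system and let $Z\subset X$ be closed. The triple $(X,h,Z)$ is \emph{fiberwise essentially minimal} if there is a continuous retraction $\psi:X\to Z$ with $\psi\circ h=\psi$ such that, for each $z\in Z$, the fiber $\psi^{-1}(z)$ is essentially minimal and its minimal set contains $z$.
\end{defn}

\begin{defn}
Two such triples $(X_1,h_1,Z_1)$ and $(X_2,h_2,Z_2)$ are \emph{strong orbit equivalent} if there are a homeomorphism $F:X_1\to X_2$ with $F(Z_1)=Z_2$ and functions $\beta,\gamma:X_1\to\bZ$, continuous on $X_1\setminus Z_1$, such that
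\[
F(h_1^{\beta(x)}(x))=h_2(F(x))\quad\text{and}\quad F(h_1(x))=h_2^{\gamma(x)}(F(x))\qquad(x\in X_1).
\]
These identities say that $F$ maps orbits onto orbits.
\end{defn}

From now on, $(X,h,Z)$ is fiberwise essentially minimal. The forward and backward limit sets of a point $x$ are nonempty closed invariant subsets of its fiber, so they contain the minimal set of that fiber. Hence
\begin{equation}\label{eqLimit}
\text{both the forward and the backward orbit of $x$ accumulate at $\psi(x)$.}
\end{equation}

A \emph{Kakutani--Rokhlin partition} is a partition $\{Y_{v,j} : v\in V,\ 1\le j\le H(v)\}$ of $X$ with $h(Y_{v,j})=Y_{v,j+1}$ for $j<H(v)$. We call $Y_{v,j}$ the $j$th \emph{level} of the \emph{tower} $v$. The \emph{roof} $U$ is the union of the top levels, so $h(U)$ is the union of the bottom levels. A \emph{column} is an orbit segment running from the bottom of a tower to its top.

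Every clopen $U\supset Z$ is the roof of a Kakutani--Rokhlin partition finer than any given partition. Indeed, by \eqref{eqLimit}, cutting each orbit after every visit to $U$ leaves finite segments. Their length is a continuous function of the initial point, which ranges over $h(U)$, so it is bounded. Now group the segments by their itineraries through the given partition.

\begin{lemma}\label{lemTowers}
There are Kakutani--Rokhlin partitions $\sP_n$ with roofs $U_n$, and partitions $\sC_n$ of $X$ into invariant sets, for $n\ge0$, such that:
\begin{enumerate}[(a)]
\item $\sP_n$ refines $\sC_n$, both sequences become finer as $n$ increases, and the mesh of $\sP_n$ tends to $0$.
\item The sets $U_n$ decrease to $Z$.
\item For $C\in\sC_n$, each of $C\cap U_{n+1}$ and $h(C\cap U_{n+1})$ lies in a single element of $\sP_n$.
\end{enumerate}
These properties pass to subsequences.
\end{lemma}

\begin{proof}
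Start with $\sP_0=\sC_0=\{X\}$. Suppose that $\sP_n$ and $\sC_n$ have been chosen so that (c) holds with $Z$ in place of $U_{n+1}$. Then (c) holds for every sufficiently small clopen neighborhood $U_{n+1}$ of $Z$. Choose one inside $U_n$ and within distance $2^{-n}$ of $Z$. Let $\sP'$ be a Kakutani--Rokhlin partition with roof $U_{n+1}$ that refines $\sP_n$ and has mesh less than $2^{-n}$.

Let $\sC_{n+1}$ sort the points $x\in X$ according to which elements of $\sP'$ contain $\psi(x)$ and $h(\psi(x))$. Its elements are invariant. It refines $\sC_n$, because $x$ and $\psi(x)$ lie in the same element of $\sC_n$ by \eqref{eqLimit}. Let $\sP_{n+1}$ be the common refinement of $\sP'$ and $\sC_{n+1}$. Since $\psi$ fixes $Z$ pointwise, the inductive hypothesis holds again.
\end{proof}

\begin{defn}\label{defSubst}
An \emph{alphabet} is a finite set $V$ with a height function $H:V\to\bZ_{>0}$ and a partition into \emph{cells}. We write $V^+$ for the set of nonempty words. A word \emph{lies over} a cell if all its letters belong to that cell. A \emph{substitution} is a map $\sigma:W\to V^+$, where $W$ and $V$ are alphabets, such that:
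\begin{enumerate}[(a)]
\item The heights of the letters of $\sigma(v)$ add up to $H(v)$.
\item For each cell $C$ of $W$, the words $\sigma(v)$ with $v\in C$ all lie over one cell of $V$.
\end{enumerate}
It is \emph{proper} if any two of its words that lie over the same cell have the same first letter and the same last letter. Maps into words are extended by concatenation, so they can be composed.
\end{defn}

We picture a letter $v$ as a tower with $H(v)$ levels. A substitution $\sigma$ cuts this tower into consecutive \emph{blocks}, labeled from bottom to top by the letters of $\sigma(v)$.

Fix partitions as in Lemma \ref{lemTowers}. Let $V_n$ be the set of towers of $\sP_n$, with cells given by $\sC_n$. For $m>n$, each column of $\sP_m$ is a concatenation of columns of $\sP_n$. Listing the towers that it traverses defines a substitution $\sigma_{n,m}:V_m\to V_n^+$, and $\sigma_{n,m}\sigma_{m,l}=\sigma_{n,l}$. Every letter of $V_n$ occurs in some word of $\sigma_{n,m}$, and $\sigma_{n,m}$ is proper by Lemma \ref{lemTowers}(c).

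\section{$K$-Theory}

In this section we write $A=C^*(\bZ,X,h)$ as an inductive limit and deduce its $K$-theory. We use the following case of the Pimsner--Voiculescu sequence \cite[Theorem 2.4]{PV}.

\begin{prop}\label{propPV}
The natural map $C(X,\bZ)\to K_0(A)$ is surjective, and its kernel consists of the \emph{coboundaries} $f-f\circ h^{-1}$ with $f\in C(X,\bZ)$. Moreover, $K_1(A)\cong\{f\in C(X,\bZ):f\circ h=f\}$.
\end{prop}

\begin{defn}
For an alphabet $V$, let $D(V)$ be the universal unital $C^*$-algebra generated by a unitary $u$ and projections $p_{v,j}$, for $v\in V$ and $1\le j\le H(v)$, subject to these relations:
\begin{enumerate}[(a)]
\item The $p_{v,j}$ add up to $1$, and $up_{v,j}u^*=p_{v,j+1}$ for $j<H(v)$.
\item For each cell $C$, the unitary $u$ commutes with $\sum_{v\in C}\sum_jp_{v,j}$.
\end{enumerate}
A substitution $\sigma:W\to V^+$ induces a unital homomorphism $D(\sigma):D(V)\to D(W)$. It sends $u$ to $u$, and it sends $p_{v,j}$ to the sum of the projections belonging to the $j$th levels of the blocks labeled $v$. Relation (b) is preserved because of Definition \ref{defSubst}(b). Clearly $D(\sigma\rho)=D(\rho)\circ D(\sigma)$.
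\end{defn}

\begin{prop}\label{propLimit}
We have $A\cong\varinjlim\,(D(V_n),D(\sigma_{n,n+1}))$.
\end{prop}

\begin{proof}
Sending $u$ to $u$ and $p_{v,j}$ to $\chi_{Y_{v,j}}$ defines a homomorphism from the limit to $A$. In the other direction, the projections define a unital homomorphism $\lambda$ from $C(X)$ to the limit. It yields an inverse as soon as $u\lambda(\chi_E)u^*=\lambda(\chi_{h(E)})$ for every $n$ and every $E\in\sP_n$.

By the defining relations, this identity holds for the set $C\in\sC_n$ containing $E$, and for every union of non-top levels of $\sP_{n+1}$. By Lemma \ref{lemTowers}(c), either $E$ or $C\setminus E$ is such a union. So it holds for $E$.
\end{proof}

The \emph{matrix} of a map $\sigma:W\to V^+$ is the map $\bZ^V\to\bZ^W$ whose $(v',v)$ entry counts the occurrences of $v$ in $\sigma(v')$. We order $\bZ^V$ coordinatewise, with order unit $H$.

\begin{thm}\label{thmK}
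As an ordered group with unit, $K_0(A)$ is the limit of the groups $\bZ^{V_n}$ under the matrices of the $\sigma_{n,n+1}$. Its positive cone is $\{[f]:f\in C(X,\bZ),\ f\ge0\}$. Moreover, $K_1(A)\cong C(Z,\bZ)$.
\end{thm}

\begin{proof}
Define $\kappa_n:\bZ^{V_n}\to K_0(D(V_n))$ by sending the basis vector at $v$ to $[p_{v,1}]$. The levels of a tower are unitarily equivalent, so these positive maps preserve the unit and commute with the connecting maps. By continuity of $K_0$, they induce a map $\kappa:\varinjlim\bZ^{V_n}\to K_0(A)$, which is surjective by Proposition \ref{propPV}.

There is a homomorphism $D(V_n)\to\bigoplus_vM_{H(v)}$ that sends the $p_{v,j}$ to the diagonal matrix units and sends $u$ to the cyclic shift in each summand. On $K_0$ it gives a positive left inverse of $\kappa_n$. Now suppose that $\kappa(g)$ is zero (respectively, positive). By continuity, $g$ has a representative $g_n\in\bZ^{V_n}$ for which $\kappa_n(g_n)$ is zero (positive). Then $g_n$ is itself zero (positive). This proves the claims about $K_0$.

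Finally, by \eqref{eqLimit}, the invariant functions in $C(X,\bZ)$ are exactly the functions $f\circ\psi$ with $f\in C(Z,\bZ)$.
\end{proof}

\section{Bratteli Diagrams}

A sequence of substitutions encodes an ordered Bratteli diagram, whose edges are the positions in its words. In this section we interleave the diagrams of two systems. We need their path spaces but not their Vershik maps.

Given substitutions $\rho_n:W_{n+1}\to W_n^+$ for $n\ge0$, a \emph{path} is a sequence $(v_n,i_n)_{n\ge0}$ such that $v_n\in W_n$, $1\le i_0\le H(v_0)$, and $v_n$ is the $i_{n+1}$th letter of $\rho_n(v_{n+1})$. It is \emph{minimal} if every $i_n$ is $1$, and \emph{maximal} if every $i_n$ is as large as $v_n$ allows. The space of paths carries the product topology. The terms of index at most $n$ single out a level of the tower $v_n$, by locating a block, then a block within that block, and so on. Each level arises exactly once in this way.

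\begin{lemma}\label{lemPaths}
The space $X$ is homeomorphic to the path space of $(\sigma_{n,n+1})$, with $Z$ corresponding to the maximal paths and $h(Z)$ to the minimal paths. Two points lie in the same column of $\sP_n$ if and only if their paths agree at all indices greater than $n$.
\end{lemma}

\begin{proof}
Paths correspond to nested sequences of levels, one from each $\sP_n$, and hence to points of $X$. Maximal paths correspond to points of $\bigcap U_n=Z$, and minimal paths to points of $\bigcap h(U_n)=h(Z)$. Moving a point within its column of $\sP_n$ leaves the terms of index greater than $n$ unchanged, and it realizes every choice of the earlier terms that is compatible with them.
\end{proof}

\begin{defn}
For words $\omega$ and $\omega'$, write $\omega\sim\omega'$ if they are rearrangements of each other with the same first letter and the same last letter. Equivalently, there is a letter-preserving bijection between their positions that matches first with first and last with last. For substitutions, $\rho\sim\rho'$ means that $\rho(v)\sim\rho'(v)$ for all $v$. This equivalence relation is preserved by composition with a substitution on either side.
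\end{defn}

Now let $(X_1,h_1,Z_1)$ and $(X_2,h_2,Z_2)$ be fiberwise essentially minimal, with retractions $\psi_1,\psi_2$ and crossed products $A_1,A_2$. We index the partitions of $X_1$ by even integers and those of $X_2$ by odd integers. Thus $\sigma_{n,m}$ is defined when $m-n$ is positive and even.

\begin{prop}\label{propZigzag}
Suppose that $K_0(A_1)\cong K_0(A_2)$ as ordered groups with unit. After passing to subsequences of the partitions, there are substitutions $\alpha_n:V_{n+1}\to V_n^+$ such that
\[
\alpha_n\alpha_{n+1}\sim\sigma_{n,n+2}\qquad(n\ge0).
\]
\end{prop}

\begin{proof}
We use Theorem \ref{thmK}. Each group $\bZ^{V_n}$ is finitely generated, so on it the given isomorphism (or its inverse) lifts to a nonnegative matrix into any sufficiently late stage of the other system. By taking that stage later still, we can make the lift preserve the unit, and make its composite with the preceding lift equal to the connecting matrix. Proceed alternately and renumber. For each $n$, choose any map $\alpha_n:V_{n+1}\to V_n^+$ whose matrix is the $n$th lift. It satisfies Definition \ref{defSubst}(a), since the unit is preserved. Any two composites of $\alpha$'s and $\sigma$'s between the same alphabets have the same matrix, so their words are rearrangements of each other.

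We check Definition \ref{defSubst}(b). Let $C$ be a cell of $V_{n+1}$, let $a_C$ be the common first letter of the words of $\sigma_{n+1,n+3}$ that lie over $C$, and let $a\in C$. Every letter of $V_{n+3}$ occurs in a word of $\sigma_{n+3,n+5}$, and hence in a word of $\alpha_{n+3}$. So $a$ and $a_C$ occur together in some word $\sigma_{n+1,n+3}\alpha_{n+3}(v)$. Applying $\alpha_n$ to this word gives a rearrangement of $\sigma_{n,n+4}(v)$, which lies over one cell. Thus $\alpha_n(a)$ and $\alpha_n(a_C)$ lie over a common cell, as required.

Finally, put $\widetilde\alpha_n=\sigma_{n,n+2}\alpha_{n+2}:V_{n+3}\to V_n^+$. For $v\in V_{n+6}$, we have
\[
\widetilde\alpha_n\widetilde\alpha_{n+3}(v)=\sigma_{n,n+2}(\omega)\quad\text{and}\quad\sigma_{n,n+6}(v)=\sigma_{n,n+2}(\omega'),
\]
where $\omega$ is a rearrangement of $\omega'=\sigma_{n+2,n+6}(v)$. The word $\omega'$ lies over one cell and $\sigma_{n,n+2}$ is proper, so $\sigma_{n,n+2}(\omega)\sim\sigma_{n,n+2}(\omega')$. Now keep only $V_0,V_3,V_6,\dots$ and the maps $\widetilde\alpha_0,\widetilde\alpha_3,\widetilde\alpha_6,\dots$.
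\end{proof}

\section{The Dynamical Classification Theorem}

Both main theorems now follow from Proposition \ref{propZigzag}.

\begin{thm}\label{thmSOE}
Let $(X_1,h_1,Z_1)$ and $(X_2,h_2,Z_2)$ be fiberwise essentially minimal zero-dimensional systems, and put $A_i=C^*(\bZ,X_i,h_i)$. The systems are strong orbit equivalent if and only if
\begin{equation}\label{eqK}
(K_0(A_1),K_0(A_1)^+,[1])\cong(K_0(A_2),K_0(A_2)^+,[1])\quad\text{and}\quad K_1(A_1)\cong K_1(A_2).
\end{equation}
In fact, the condition on $K_0$ alone suffices.
\end{thm}

\begin{proof}
($\Leftarrow$). Take $(\alpha_n)$ as in Proposition \ref{propZigzag}, and let $\Omega$ be its path space. For each $n$ and each $v\in V_{n+2}$, fix a letter-preserving bijection between the positions of $\sigma_{n,n+2}(v)$ and those of $\alpha_n\alpha_{n+1}(v)$ that matches first with first and last with last. A position in $\alpha_n\alpha_{n+1}(v)$ consists of a position in $\alpha_{n+1}(v)$, carrying some letter $v'$, together with a position in $\alpha_n(v')$. So, by Lemma \ref{lemPaths}, the bijections with $n$ even identify $X_1$ with $\Omega$. Those with $n$ odd identify $X_2$ with $\Omega$, once we use $\alpha_0$ to split the initial term of a path into two terms.

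Let $F:X_1\to X_2$ be the resulting homeomorphism. It preserves maximal and minimal paths, so
\[
F(Z_1)=Z_2\quad\text{and}\quad F(h_1(Z_1))=h_2(Z_2).
\]
By the last assertion of Lemma \ref{lemPaths}, $F$ maps each column of $\sP_n$ into a column of $\sP_{n+1}$ when $n$ is even, and $F^{-1}$ does so when $n$ is odd.

Let $n$ be even and let $x\in X_1\setminus U_n$. Then $x$ and $h_1(x)$ share a column of $\sP_n$. Hence $F(h_1(x))=h_2^{\gamma(x)}(F(x))$, where $\gamma(x)$ is the level number of $F(h_1(x))$ in $\sP_{n+1}$ minus that of $F(x)$. This difference is continuous in $x$ and does not change when $n$ is increased. It therefore defines a continuous function $\gamma$ on $X_1\setminus Z_1$.

Now let $z\in Z_1$, and write $F(h_1(z))=h_2(z')$ with $z'\in Z_2$. For even $n$, the column of $\sP_n$ that starts at $h_1(z)$ ends at a point $y_n\in U_n\cap\psi_1^{-1}(z)$. These sets decrease to $\{z\}$, so $y_n\to z$. Since $F(y_n)$ lies on the orbit of $z'$, we have
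\[
z'=\psi_2(F(y_n))\longrightarrow\psi_2(F(z))=F(z).
\]
Thus $F(h_1(z))=h_2(F(z))$, and we set $\gamma(z)=1$. The same argument applied to $F^{-1}$ gives $\beta$.

($\Rightarrow$). Use $F$ to identify $X_1$ with $X_2$ and $Z_1$ with $Z_2$. By Theorem \ref{thmK}, the $K_1$-groups agree. By that theorem and Proposition \ref{propPV}, it remains to show that $h_1$ and $h_2$ have the same coboundaries.

Let $f\in C(X_1,\bZ)$. Subtracting the $h_1$-invariant function $f\circ\psi_1$ does not change $f-f\circ h_1^{-1}$, so we may assume that $f$ vanishes on $Z_1$. Then $f$ is an integer combination of functions $\chi_E$, where $E$ is a clopen set on which $\gamma$ has a constant value $k$. For such a set,
\[
\chi_E-\chi_E\circ h_1^{-1}=\chi_E-\chi_E\circ h_2^{-k},
\]
and the right side is a coboundary for $h_2$. The reverse inclusion follows by symmetry.
\end{proof}

The next lemma concerns a single system, with the notation of Section 1. It is the only place where the absence of periodic points is used.

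\begin{lemma}\label{lemBerg}
Suppose that $(X,h,Z)$ has no periodic points. Let $n\ge0$, let $\sF\subset D(V_n)$ be finite, and let $\eps>0$. Then there is $m>n$ with the following property. Let $\rho\sim\rho'$ be any substitutions $W\to V_m^+$, and put $\vphi=D(\sigma_{n,m}\rho)$ and $\vphi'=D(\sigma_{n,m}\rho')$. Then some unitary $w\in D(W)$ satisfies $\|w\vphi(a)w^*-\vphi'(a)\|<\eps$ for all $a\in\sF$.
\end{lemma}

\begin{proof}
Approximate the elements of $\sF$ by $*$-polynomials in the generators. Since $\vphi(u)=\vphi'(u)=u$, it is enough, given $N\in\bZ_{>0}$, to find $m$ for which we can always arrange that
\begin{equation}\label{eqGoal}
\|wuw^*-u\|\le\pi/N\quad\text{and}\quad w\vphi(p)w^*=\vphi'(p)
\end{equation}
for each generating projection $p$ of $D(V_n)$. We choose $m>n$ so large that:
\begin{enumerate}[(i)]
\item Every tower of $\sP_m$ has height greater than $N$.
\item For $C\in\sC_m$ and $0\le j\le N$, the set $h^{j+1}(C\cap U_m)$ lies in one element of $\sP_n$.
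\end{enumerate}
To get (i), note that if $z$ and $h^k(z)$ are both in $Z$, then $h^k(z)=\psi(h^k(z))=z$. So $Z\cap h^k(Z)=\varnothing$ for $k\ge1$, and by compactness $U_m\cap h^k(U_m)=\varnothing$ for $1\le k\le N$ once $m$ is large. Condition (ii) follows from uniform continuity, because $C\cap U_m$ lies in an element of $\sP_{m-1}$.

In $D(W)$, the elements $u^{i-j}p_{v,j}$, for $1\le i,j\le H(v)$, are matrix units for a unital subalgebra $M$, which has one matrix summand for each tower. Let $c\in M$ be the cyclic upward shift in each tower, and let $r$ be the sum of the top levels. Then $u(1-r)=c(1-r)$.

Since $\rho\sim\rho'$, there is a permutation matrix $s\in M$ that translates each block of $\rho$ onto a block of $\rho'$ with the same label and fixes the last block of every tower. Then $s\vphi(p)s^*=\vphi'(p)$. The unitary $s$ is the identity on $r$, while the unitary $c^*u$ is the identity on $1-r$, so they commute. Hence
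\[
s^*us=tu,\qquad\text{where } t=s^*csc^*\in M.
\]
Since $s$ translates whole blocks, the permutation matrix $t$ fixes every level that is not the bottom of a block of $\rho$. So $t=e^{ib}$, where $b\in M$ is self-adjoint, $\|b\|\le\pi$, and $b$ is supported on these bottom levels.

For $0\le j\le N$, put $b_j=u^jbu^{-j}$. By (i), $b_j$ belongs to $M$ and is supported on the $(j+1)$st levels of the blocks. In particular, $b_0,\dots,b_N$ are mutually orthogonal. Within one tower, the labels of all the blocks belong to one cell. So, by (ii), their $(j+1)$st levels lie under a single projection $\vphi(p)$. It follows that each $b_j$ commutes with every $\vphi(p)$, and so does the unitary
\[
w_0=\exp\Big(i\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)b_j\Big).
\]
Conjugation by $u$ sends $b_j$ to $b_{j+1}$, so
\[
w_0uw_0^*u^*=\exp\Big(ib_0-\frac iN\sum_{j=1}^Nb_j\Big)=t\,\exp\Big(-\frac iN\sum_{j=1}^Nb_j\Big).
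\]
By orthogonality, the last sum has norm at most $\pi$. Thus $\|w_0uw_0^*-s^*us\|\le\pi/N$, and $w=sw_0$ satisfies \eqref{eqGoal}.
\end{proof}

The following is Elliott's approximate intertwining lemma; see \cite[Section 2]{Elliott93} or \cite[Proposition 2.3.2]{Rordam}. It holds for arbitrary separable $C^*$-algebras and is proved by a Cauchy sequence argument.

\begin{prop}\label{propIntertwining}
For $k\ge0$, let $B_k$ be a separable $C^*$-algebra, let $\sF_k\subset B_k$ be finite, and let $\vphi_k:B_k\to B_{k+1}$ and $\iota_k:B_k\to B_{k+2}$ be homomorphisms. Suppose that, for all $k$:
\begin{enumerate}[(a)]
\item $\|\vphi_{k+1}(\vphi_k(a))-\iota_k(a)\|<2^{-k}$ for $a\in\sF_k$.
\item $\vphi_k(\sF_k)\subset\sF_{k+1}$ and $\iota_k(\sF_k)\subset\sF_{k+2}$.
\item The elements of $B_k$ that a composite of the maps $\iota_j$ carries into some $\sF_l$ are dense in $B_k$.
\end{enumerate}
Then $\varinjlim\,(B_{2k},\iota_{2k})\cong\varinjlim\,(B_{2k+1},\iota_{2k+1})$.
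\end{prop}

\begin{thm}\label{thmMain}
For fiberwise essentially minimal zero-dimensional systems $(X_1,h_1,Z_1)$ and $(X_2,h_2,Z_2)$ without periodic points, the following are equivalent:
\begin{enumerate}[(a)]
\item The crossed products $A_1=C^*(\bZ,X_1,h_1)$ and $A_2=C^*(\bZ,X_2,h_2)$ are isomorphic.
\item Their $K$-theories are isomorphic in the sense of \eqref{eqK}.
\item The systems are strong orbit equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) is equivalent to (c) by Theorem \ref{thmSOE}. Assume (b), and take $(\alpha_n)$ as in Proposition \ref{propZigzag}. We choose indices $n_k\equiv k\pmod 2$, finite sets $\sF_k$, and maps $\vphi_k$ so that Proposition \ref{propIntertwining} applies to
\[
B_k=D(V_{n_k})\quad\text{and}\quad\iota_k=D(\sigma_{n_k,n_{k+2}}).
\]
By Proposition \ref{propLimit}, the two limits are $A_1$ and $A_2$, so this will prove (a).

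Start with $n_0=0$ and $\sF_0=\{1\}$. Given $n_k$ and $\sF_k$, apply Lemma \ref{lemBerg} with $\eps=2^{-k}$ to obtain a later index $m_k$ of the same system. Put
\[
n_{k+1}=m_k+1\quad\text{and}\quad\tau_k=\sigma_{n_k,m_k}\alpha_{m_k}:V_{n_{k+1}}\to V_{n_k}^+.
\]
The map $\vphi_k$ will be a unitary conjugate of $D(\tau_k)$. Take $\vphi_0=D(\tau_0)$. For $k\ge1$, we have
\[
\tau_{k-1}\tau_k=\sigma_{n_{k-1},m_{k-1}}\,\rho,\qquad\text{where }\rho=\alpha_{m_{k-1}}\tau_k\sim\sigma_{m_{k-1},n_{k+1}},
\]
since each $\sigma$ is equivalent under $\sim$ to the corresponding composite of $\alpha$'s. By the choice of $m_{k-1}$, some unitary conjugate of $D(\tau_{k-1}\tau_k)$ is within $2^{-(k-1)}$ of $\iota_{k-1}$ on $\sF_{k-1}$. But $D(\tau_k)\circ\vphi_{k-1}$ is itself a unitary conjugate of $D(\tau_{k-1}\tau_k)$. So we can choose $\vphi_k$ to satisfy condition (a) of Proposition \ref{propIntertwining} at index $k-1$.

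Finally, let $\sF_{k+1}$ consist of $\vphi_k(\sF_k)$, of $\iota_{k-1}(\sF_{k-1})$ if $k\ge1$, and of the images under the maps $\iota$ of the first $k$ terms of a fixed dense sequence in each of $B_{k-1},B_{k-3},\dots$. This gives the other two conditions and completes the induction.
\end{proof}

\end{document}
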